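\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\begin{document}

\title[Cabling without braces]{Involutive Yang--Baxter: cabling without braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the cabling theorem of Lebed, Ram\'irez and Vendramin for involutive solutions to the Yang--Baxter equation. A solution on $n$ points determines $n$ commuting bijections of its permutation group, and $k$-cabling raises them to the power~$k$. The cabled solution, its diagonal map and the constraint on its orbits are read off from this fact, with no use of braces or of bijective cocycles. Their results on solutions of size $pq$ and on the Dehornoy class also receive short proofs.
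\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set of size $n>1$. By a \emph{solution} on $X$ we mean an involution
\[
r\colon X\times X\to X\times X,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),
\]
such that all the maps $\sigma_x$ and $\tau_y$ are bijective and the Yang--Baxter equation
\[
r_1r_2r_1=r_2r_1r_2
\]
holds, where $r_1=r\times\Id$ and $r_2=\Id\times r$. The $\sigma_x$ generate the \emph{permutation group} $\GG=\GG(X,r)$, and the solution is \emph{indecomposable} when $\GG$ is transitive on~$X$. The \emph{diagonal map} $T\colon x\mapsto\tau_x^{-1}(x)$ is a permutation of $X$, with inverse $U\colon x\mapsto\sigma_x^{-1}(x)$; see Lemma~\ref{L:criterion}.

The cycle type of $T$ often decides decomposability:
\begin{itemize}
\item if $T=\Id$, the solution is decomposable (Rump \cite{Rump05});
\item if $T$ is an $n$-cycle it is indecomposable, and if $T$ is an $(n-1)$-cycle it is decomposable (Ram\'irez--Vendramin \cite{RV});
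\item if the order $|T|$ is coprime to $n$, it is decomposable (Camp-Mora--Sastriques \cite{CMS}).
\end{itemize}
Lebed, Ram\'irez and Vendramin \cite{LRV} introduced \emph{cabling} as a general source of such criteria. Their main result, Theorems A and B of \cite{LRV}, constructs the cabled solutions and describes their diagonal maps and orbits. The purpose of this note is to prove it more simply.

For a positive integer $k$, put
\[
\sigma^{(k)}_x=\sigma_x\sigma_{U(x)}\cdots\sigma_{U^{k-1}(x)},\qquad
r^{(k)}(x,y)=\bigl(z,(\sigma^{(k)}_z)^{-1}(x)\bigr)\ \text{ with } z=\sigma^{(k)}_x(y).
\]
In \cite{LRV}, cabling is defined instead inside the \emph{structure group}
\[
G(X,r)=\langle X\mid xy=\sigma_x(y)\tau_y(x)\text{ for }x,y\in X\rangle .
\]
This group has an addition, which makes it a \emph{brace}, and $r$ extends to a solution $R$ on it. Both are recalled at the end of Section~\ref{S:cabling}. The two definitions of cabling agree:

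\begin{thmA}\label{T:A}
Let $(X,r)$ be a solution and $k$ a positive integer.
\begin{enumerate}
\item The map $r^{(k)}$ is a solution on $X$.
\item The map $\iota\colon X\to G(X,r)$, $x\mapsto kx$, is injective and satisfies $R\circ(\iota\times\iota)=(\iota\times\iota)\circ r^{(k)}$. Thus its image is a sub-solution, and $r^{(k)}$ is the $k$-cabled solution of \cite{LRV}.
\end{enumerate}
\end{thmA}

\begin{thmA}\label{T:B}
Let $(X,r)$ be a solution and $k$ a positive integer.
\begin{enumerate}
\item The solution $r^{(k)}$ has diagonal map $T^k$.
\item Let $m$ and $m'$ be the sizes of the orbits of a point $x\in X$ under $\GG(X,r)$ and $\GG(X,r^{(k)})$ respectively. Then $m$ divides $k^nm'$. In particular, the largest divisor $m_k$ of $m$ coprime to $k$ divides $m'$.
\end{enumerate}
\end{thmA}

The original proof extends $r$ to words and follows frozen words through this extension. It then compares the braces on the two permutation groups. Later treatments shorten some of these steps. Feingesicht \cite{Fei} computes with the elements $kx$ in the structure brace. Colazzo and Van Antwerpen \cite{CVA} use the additive structure of the structure monoid, and also cover non-involutive solutions. Dietzel \cite{Die25,Die26} works in the brace on $\GG$; his account in \cite[Section~2]{Die26} is the closest to ours. Each of these starts from an additive structure supplied by the theory of bijective cocycles and braces \cite{ESS,Rump07,CJO}.

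Our proof does without this theory. It rests on the observation that the maps
\begin{equation}\label{E:D}
D_x\colon\GG\to\GG,\qquad D_x(g)=g\,\sigma_{g^{-1}(x)}\qquad(x\in X)
\end{equation}
commute, and that cabling replaces $D_x$ by $D_x^k$. The cabled map is a solution because powers of commuting maps commute. The orbit constraint holds because the $k$-th powers in an abelian group with $n$ generators form a subgroup of index dividing $k^n$. Theorems \ref{T:A}(1) and \ref{T:B} are proved from the definitions, using only the orbit--stabiliser theorem. The structure group appears only in Theorem~\ref{T:A}(2), whose statement requires it.

The ingredients have precedents. In the language of braces, $D_x$ is the translation $g\mapsto g+\sigma_x$, and its commutation rule is Rump's cycle set identity \cite{Rump05}. The products $\sigma_x^{(k)}$ come from Dehornoy's twisted powers \cite{Deh}; see also \cite{LV}. Passing from the orders of the groups to the sizes of the orbits is the idea of \cite{LRV}. What we add is that these translations can be defined directly and suffice for the whole proof.

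The same maps give short proofs of two further results, Theorems F and G of \cite{LRV}. These are not needed for Theorems \ref{T:A} and~\ref{T:B}.

\begin{thmA}\label{T:pq}
Let $(X,r)$ be indecomposable of size $pq$, where $p<q$ are primes. Then some cycle of $T$ has length divisible by $p$, or every cycle of $T$ has length divisible by $q$.
\end{thmA}

The \emph{Dehornoy class} of a solution is the least $d\geq1$ such that $\sigma_x^{(d)}=\Id$ for all $x\in X$.

\begin{thmA}\label{T:class}
The Dehornoy class is the least common multiple of the additive orders of the $\sigma_x$ in the brace $\GG$. For an indecomposable solution, these orders are all equal.
\end{thmA}

\section{Cabling a solution}\label{S:cabling}

This section proves Theorems \ref{T:A} and \ref{T:B}(1). We begin with the standard description of solutions by their first components \cite{ESS,Rump05}. Its proof is included so that nothing has to be quoted.

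\begin{lem}\label{L:criterion}
Let $(\sigma_x)_{x\in X}$ be any family of permutations of $X$, and put $U(x)=\sigma_x^{-1}(x)$. This family gives the first components of a solution if and only if $U$ is bijective and
\begin{equation}\label{E:cycle}
\sigma_x\sigma_{\sigma_x^{-1}(y)}=\sigma_y\sigma_{\sigma_y^{-1}(x)}\qquad\text{for all }x,y\in X.
\end{equation}
The solution then has diagonal map $U^{-1}$, and is determined by
\begin{equation}\label{E:r}
r\bigl(x,\sigma_x^{-1}(y)\bigr)=\bigl(y,\sigma_y^{-1}(x)\bigr).
\end{equation}
\end{lem}

\begin{proof}
For a solution $r$, involutivity forces \eqref{E:r}. The first coordinate of the Yang--Baxter equation at $(x,\sigma_x^{-1}(y),z)$ is then \eqref{E:cycle} evaluated at~$z$. Taking $y=x$ in \eqref{E:r} gives $\tau_{U(x)}(x)=U(x)$, that is, $TU=\Id$. As $X$ is finite, $U$ is bijective and $T=U^{-1}$.

Conversely, \eqref{E:r} defines an involution $r$. Let $\pi_{x,y}=\pi_{y,x}$ be the permutation in \eqref{E:cycle}. Every element of $X^3$ is uniquely of the form
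\[
[x,y,z]=\bigl(x,\ \sigma_x^{-1}(y),\ \pi_{x,y}^{-1}(z)\bigr).
\]
By \eqref{E:r}, $r_1[x,y,z]=[y,x,z]$. The last two entries are $y'$ and $\sigma_{y'}^{-1}(z')$, where $y'=\sigma_x^{-1}(y)$ and $z'=\sigma_x^{-1}(z)$, so also $r_2[x,y,z]=[x,z,y]$. The Yang--Baxter equation follows. Finally, let $y=\sigma_x(w)$, so that $\tau_w(x)=\sigma_y^{-1}(x)$. Computing $\pi_{x,y}^{-1}(x)$ from the two sides of \eqref{E:cycle} gives $\sigma_w^{-1}U(x)=U\tau_w(x)$. Hence $\tau_w=U^{-1}\sigma_w^{-1}U$ is bijective.
\end{proof}

From now on $(X,r)$ is a solution, and the $D_x$ are defined by \eqref{E:D}.

\begin{lem}\label{L:key}
The maps $D_x$ are pairwise commuting bijections of $\GG$. For all $k\geq1$ and $g\in\GG$,
\begin{equation}\label{E:power}
D_x^k(g)=g\,\sigma^{(k)}_{g^{-1}(x)}\qquad\text{and}\qquad \bigl(D_x^k(g)\bigr)^{-1}(x)=U^k\bigl(g^{-1}(x)\bigr).
\end{equation}
\end{lem}

\begin{proof}
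Put $x'=g^{-1}(x)$ and $y'=g^{-1}(y)$. Then $D_x(g)=g\sigma_{x'}$, and the inverse of this permutation sends $x$ to $U(x')$. So one application of $D_x$ multiplies $g$ on the right by $\sigma_{x'}$ and replaces $x'$ by $U(x')$. Iterating gives \eqref{E:power}. Moreover $D_x(g)$ determines $U(x')$, hence $x'$, hence $g$, so $D_x$ is bijective. Lastly,
\[
D_yD_x(g)=g\,\sigma_{x'}\sigma_{\sigma_{x'}^{-1}(y')},
\]
which is symmetric in $x$ and $y$ by \eqref{E:cycle}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:A}(1) and \ref{T:B}(1)]
Write $s_x=\sigma_x^{(k)}$. At $g=\Id$, the formulas \eqref{E:power} read
\begin{equation}\label{E:atId}
D_x^k(\Id)=s_x\qquad\text{and}\qquad s_x^{-1}(x)=U^k(x).
\end{equation}
Since $D_x^k$ and $D_y^k$ commute,
\[
s_x\,s_{s_x^{-1}(y)}=D_y^kD_x^k(\Id)=D_x^kD_y^k(\Id)=s_y\,s_{s_y^{-1}(x)}.
\]
Lemma~\ref{L:criterion} therefore applies to the family $(s_x)$. It shows that $r^{(k)}$ is a solution, with diagonal map $U^{-k}=T^k$.
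\end{proof}

To compare with \cite{LRV}, we recall the meaning of $+$ and $R$; see \cite{ESS,Rump07,CJO}. The map $x\mapsto\sigma_x$ extends to a group homomorphism $a\mapsto\sigma_a$ from $G(X,r)$ to $\GG$. Under $+$, the set $G(X,r)$ is the free abelian group with basis~$X$, so permutations of $X$ act on it additively. With this action,
\[
a+b=a\,\sigma_a^{-1}(b)\qquad\text{and}\qquad R(a,b)=\bigl(c,\sigma_c^{-1}(a)\bigr)\ \text{ with }c=\sigma_a(b).
\]

\begin{proof}[Proof of Theorem \ref{T:A}(2)]
The map $\iota$ is injective because $X$ is a basis. The formula for $+$ gives $\sigma_{a+x}=D_x(\sigma_a)$, whence $\sigma_{kx}=D_x^k(\Id)=\sigma_x^{(k)}$. So, with $z=\sigma_x^{(k)}(y)$,
\[
R(kx,ky)=\bigl(kz,\ \sigma_{kz}^{-1}(kx)\bigr)=\bigl(kz,\ k\,(\sigma_z^{(k)})^{-1}(x)\bigr)=(\iota\times\iota)\bigl(r^{(k)}(x,y)\bigr).\qedhere
\]
\end{proof}

\section{Properties of cabled solutions}\label{S:properties}

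We now complete the proof of Theorem~\ref{T:B}. Let $A$ be the abelian group of permutations of $\GG$ generated by the $D_x$. Its subgroup $A^k$ of $k$-th powers is generated by the $D_x^k$. Write $\GG^{(k)}=\GG(X,r^{(k)})$ for the subgroup of $\GG$ generated by the $\sigma_x^{(k)}$.

\begin{proof}[Proof of Theorem \ref{T:B}(2)]
By \eqref{E:power}, for every $g\in\GG$ we have
\[
\{D_x^k(g): x\in X\}=\{g\,\sigma_y^{(k)}: y\in X\}.
\]
All groups here being finite, the $A^k$-orbit of $\Id$ is therefore $\GG^{(k)}$. For $k=1$ this says that $A$ is transitive on $\GG$. A transitive abelian permutation group acts freely, so
\begin{equation}\label{E:orders}
|\GG|=|A|\qquad\text{and}\qquad|\GG^{(k)}|=|A^k|.
\end{equation}
As $A$ is abelian with $n$ generators, $[\GG:\GG^{(k)}]=[A:A^k]$ divides $k^n$. Let $\GG^{(k)}_x\leq\GG_x$ be the stabilisers of $x$ in $\GG^{(k)}$ and $\GG$. Then
\[
m=[\GG:\GG_x]\quad\text{divides}\quad[\GG:\GG^{(k)}_x]=[\GG:\GG^{(k)}]\,m',
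\]
which divides $k^nm'$. Since $m_k$ is coprime to $k$, it divides $m'$.
\end{proof}

The main theorem is now proved. For the applications we record what else the free action of $A$ gives.

\begin{pro}\label{P:free}
\leavevmode
\begin{enumerate}
\item One has $\sigma_x^{(k)}=\Id$ if and only if $D_x^k=\Id$. In that case $\sigma_y^{(k)}=\Id$ for every $y$ in the $\GG$-orbit of $x$.
\item If $|\GG|=kl$ with $\gcd(k,l)=1$, then $|\GG^{(k)}|=l$ and $T^{kl}=\Id$.
\end{enumerate}
\end{pro}

\begin{proof}
As $A$ acts freely, $D_x^k$ is trivial exactly when it fixes $\Id$, that is, when $\sigma_x^{(k)}=\Id$. Then \eqref{E:power} gives $\sigma^{(k)}_{g^{-1}(x)}=\Id$ for all $g\in\GG$. For (2), the abelian group $A$ has order $kl$ by \eqref{E:orders}. Hence $|\GG^{(k)}|=|A^k|=l$, and $D_x^{kl}=\Id$ for all $x$. By \eqref{E:atId}, $U^{kl}=\Id$.
\end{proof}

\section{Applications: (in)decomposability results}\label{S:applications}

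If $(X,r)$ is indecomposable and $\gcd(k,n)=1$, then $(X,r^{(k)})$ is indecomposable by Theorem~\ref{T:B}. The numerical criteria of \cite[Section~4]{LRV} are deduced there from Theorem~\ref{T:B} and Rump's theorem, and we do not repeat them. We turn to Theorem~\ref{T:pq}. Its proof in \cite{LRV} uses Rump's theorem, the classification of primitive solutions, and an analysis of the cycles of the $\sigma_x$.

We use two classical facts instead. The group $\GG$ is solvable \cite[Theorem~2.15]{ESS}, and a finite solvable primitive permutation group has prime power degree \cite[Satz~II.3.2]{Hup}. Take an indecomposable solution, and a $\GG$-invariant partition of $X$ with the least possible number $b>1$ of blocks. The action on the blocks is primitive, so $b$ is a prime power dividing~$n$. The next argument is of a familiar kind (compare \cite{CVA,CK}), and we claim no novelty for it.

\begin{lem}\label{L:blocks}
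Let $(X,r)$ be indecomposable and $p$ a prime. If $X$ has a $\GG$-invariant partition into $p^e>1$ blocks, then $p$ divides $|T|$.
\end{lem}

\begin{proof}
Let $k$ be the largest divisor of $|\GG|$ coprime to $p$. By Proposition~\ref{P:free}, $P=\GG^{(k)}$ is a Sylow $p$-subgroup of $\GG$, and the order of $T^k$ is a power of~$p$. The stabiliser of a block in $\GG$ has index $p^e$, coprime to the index of $P$, so $P$ is transitive on the blocks. The stabilisers of the blocks in $P$ are thus conjugate proper subgroups. Maximal subgroups of a $p$-group are normal, so one maximal subgroup contains them all. Some generator $\sigma_x^{(k)}$ lies outside it, and hence fixes no block. By \eqref{E:atId}, $U^k(x)\neq x$. So $T^k$ is a non-trivial permutation of $p$-power order.
\end{proof}

In particular, $\gcd(|T|,n)>1$ for every indecomposable solution, which recovers the theorems of Rump and of Camp-Mora--Sastriques.

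\begin{proof}[Proof of Theorem \ref{T:pq}]
Here $b=p$ or $b=q$. If $b=p$, then $p$ divides $|T|$ by Lemma~\ref{L:blocks}, so it divides the length of some cycle.

If $b=q$, the blocks have size $p$, so $|\GG|$ divides $(p!)^q\,q!$. By transitivity $q$ divides $|\GG|$. Thus $|\GG|=kq$ with $k$ coprime to $q$. By Proposition~\ref{P:free}, $\GG^{(k)}$ has order $q$, and none of the $\sigma_x^{(k)}$ is trivial. By Theorem~\ref{T:B}, all orbits of $\GG^{(k)}$ have size divisible by $q$, so its non-trivial elements have no fixed points. Therefore $U^k(x)\neq x$ for every $x$, by \eqref{E:atId}, whereas $U^{kq}=\Id$. Each cycle length of $T$ divides $kq$ but not $k$, and so is a multiple of $q$.
\end{proof}

\section{Applications: Dehornoy class}\label{S:class}

The addition on $\GG$ is the one that makes $a\mapsto\sigma_a$ additive \cite{CJO}. Hence $k\sigma_x=\sigma_{kx}=\sigma_x^{(k)}$.

\begin{proof}[Proof of Theorem \ref{T:class}]
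By Proposition~\ref{P:free}(1), the additive order of $\sigma_x$ is the order of $D_x$, and it depends only on the $\GG$-orbit of $x$. By the same statement, $\sigma_x^{(d)}=\Id$ for all $x$ exactly when $d$ is a common multiple of these orders.
\end{proof}

\end{document}
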